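\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Scal}{\mathbb{S}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\piI}{\ensuremath{\pi\mathrm{I}}}
\newcommand{\pim}{\ensuremath{\pi^{=}}}
\newcommand{\outcome}[1]{\lfloor #1\rfloor}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\send}[2]{\bar{#1}\langle #2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Order algebras and quantitative testing:\\ the exact range of full abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beffara's order algebras interpret finite processes of the \piI-calculus as linear combinations of partially ordered traces over a commutative semiring. The semirings for which this interpretation is fully abstract for quantitative testing are characterised by a single implication between sums. They include all rings, with no extension of the calculus. They do not include $\Nat\cup\{\infty\}$, so the theorem as originally stated for arbitrary semirings is false. The characterisation is extended to guarded recursion and to the full $\pi$-calculus, where the condition is the same with name matching and becomes additive cancellation without it. A variant of the model, in which tests may synchronise with themselves, is proved fully abstract for every semiring in all three calculi.
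\end{abstract}

\tableofcontents

\section{Introduction}

Classical testing asks whether a process passes a test, and it cannot distinguish $a\mid b$ from $a.b+b.a$. Quantitative testing, introduced by Beffara~\cite{qt}, asks in how many ways the test is passed: executions are taken up to commutation of independent transitions, and their results are added in a commutative semiring $\Scal$. In~\cite{oa}, Beffara translates finite terms of the \piI-calculus into an \emph{order algebra}, a quotient of the linear combinations of partially ordered traces. The final theorem of that paper states that, for any $\Scal$, two terms are observationally equivalent exactly when their translations are equal.

The argument given there shows that terms with equal translations are equivalent. The converse is indicated in two cases~\cite[\S4.4]{oa}. One is that of idempotent addition, where the model is an interleaving one. The other is that of regular rings, provided the calculus is extended with a parallel composition without interaction. For the calculus itself, full abstraction was thus not established in any non-interleaving case. Infinite behaviours and free name passing also remained outside the model.

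This paper settles the question for every semiring. Call $\Scal$ \emph{union-cancellative} if its elements satisfy
\begin{equation}\tag{U}\label{eq:U}
\left.
\begin{aligned}
p+r&=p'+r'\\
q+r&=q'+r'\\
p+q+r+e&=p'+q'+r'+e
\end{aligned}
\right\}
\ \Longrightarrow\ p+q+r=p'+q'+r',
\end{equation}
and \emph{cancellative} if $p+e=p'+e$ implies $p=p'$. We prove the following.
\begin{itemize}
\item The order algebra is fully abstract for \piI\ if and only if $\Scal$ is union-cancellative. Its analogue for the full $\pi$-calculus is fully abstract under exactly the same condition if the calculus has name matching. Without matching, it is fully abstract if and only if $\Scal$ is cancellative (Theorem~\ref{thm:exact}).
\item For every $\Scal$, and in each of the three calculi, a fully abstract model is obtained by evaluating processes on finite weakly totally ordered tests whose events may synchronise with each other (Theorem~\ref{thm:all}). For finite \piI-terms, this model is an explicit quotient of Beffara's (Corollary~\ref{cor:quotient}).
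\end{itemize}
Both theorems allow guarded recursion whenever the sums that define outcomes make sense. This is always the case over a complete semiring.

\paragraph{Informal description}

The order algebra can test a process against a trace in which two dual actions $a$ and $\bar a$ are concurrent. A term that implements this trace has an additional behaviour, in which the two actions synchronise with each other. What the term measures is therefore the intended quantity plus an error $e$, which comes from shorter traces. The intended quantity has the form $p+q+r$, where $p$ accounts for the behaviours that require $a$ to come first, $q$ for those that require $\bar a$ to come first, and $r$ for those that allow both orders. The sequential tests measure $p+r$ and $q+r$. Condition~\eqref{eq:U} says that these three measurements determine $p+q+r$. We show that the error cannot be avoided, and that it is the only obstacle in \piI.

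\paragraph{Outline}

Section~\ref{sec:nets} describes runs as pairings in labelled partial orders, which we call nets, and shows that all nets are definable. Section~\ref{sec:weak} reduces testing to weak total orders and deduces the model for arbitrary semirings. Section~\ref{sec:traces} relates this model to order algebras and proves the characterisation.

\paragraph{Future work}

Only finite maximal executions contribute to our outcomes. Observing divergence, or allowing unguarded replication, would require infinite products of outcomes, and we do not treat either. We also give no axiomatisation of the equivalence.

\paragraph{Related work}

Several ingredients come from~\cite{qt,oa}: the notion of run, which builds on Boudol and Castellani~\cite{bc}, the decomposition of terms into linear actions and inactions, and the device that forces an action to occur. Beffara also found the three-point relation between orders and used it, with subtraction, to obtain a basis of weak total orders over regular rings. Lemma~\ref{lem:convex} is a dual form of that argument which needs no subtraction. Viewing orders as cones is standard in combinatorics, see for instance~\cite{bflr}, and Lemma~\ref{lem:contract} has the shape of Wick's expansion into contractions.

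Laird~\cite{laird} gives a fully abstract weighted relational model for the calculus of solos over complete semirings. That calculus has no action prefix, whereas the order induced by prefixes is the subject of the present work. In the qualitative setting, Boreale and De Nicola~\cite{bdn} give a fully abstract testing model for a $\pi$-calculus with tests on names, and Eberhart, Hirschowitz and Seiller~\cite{ehs} treat fair testing. Peters, Yonova-Karbe and Nestmann~\cite{pyn} prove that matching cannot be encoded in the $\pi$-calculus. Lemma~\ref{lem:match} does not contradict this, since it expresses matching as a difference of tests.

\section{Nets}\label{sec:nets}

Throughout, $\Scal$ is a commutative semiring with $0\neq1$. It is \emph{complete} if it comes with sums of arbitrary families that extend finite sums, are invariant under regrouping, and over which the product distributes.

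\subsection{Calculi and outcomes}

\begin{definition}
Terms are given by
\[
P,Q::=\lambda\ \Big|\ \sum_{i=1}^k\alpha_i.P_i\ \Big|\ (P\mid Q)\ \Big|\ (\nu x)P\ \Big|\ [x=y]P
\qquad(\lambda\in\Scal,\ k\geq1).
\]
In \piI~\cite{sangiorgi}, the actions $\alpha$ are inputs $u(x)$ and outputs $\bar u(x)$, both binding $x$, and there is no match $[x=y]$. In \pim~\cite{mpw}, the actions are inputs $u(x)$ and free outputs $\send uv$. The calculus $\pi$ is \pim\ without matches.

A term may be an infinite tree, provided it has finitely many free names and every infinite branch crosses infinitely many prefixes.
\end{definition}

Infinite terms include the unfoldings of guarded recursive definitions. In an action, $u$ is the \emph{subject} and the other name is the \emph{object}. All bound names are taken distinct from each other and from free names. Names bound by actions are called \emph{variables}, and all others \emph{constants}. We omit irrelevant objects: $u.P$ binds an unused variable, and $\bar u.P$ either does the same (in \piI) or sends $u$.

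Transitions are the usual ones. A match $[x=y]P$ behaves as $P$ if the names are equal and as $1$ otherwise. An internal transition is labelled by the pair of action occurrences it consumes. Two labels are independent if no occurrence in one prefixes an occurrence in the other. A \emph{run} is a class of finite maximal sequences of internal transitions, up to exchange of consecutive independent ones. Its \emph{weight} is the product of the scalars of the final term that are not under a prefix or a failed match.

\begin{definition}
The \emph{outcome} $\outcome P$ is the sum of the weights of the runs of $P$. It is defined if $\Scal$ is complete or $P$ has finitely many runs. A term $P$ is \emph{testable} if $\outcome{P\mid R}$ is defined for all finite $R$. Two testable terms are \emph{observationally equivalent}, written $P\simeq Q$, if $\outcome{P\mid R}=\outcome{Q\mid R}$ for every $R$ of the same calculus for which both sides are defined.
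\end{definition}

Finite terms are testable over every semiring, and so are recursive terms such as $A=a(x).A$. Over a complete semiring all terms are testable. The proof of Theorem~\ref{thm:all} shows that finite $R$ suffice, so on finite \piI-terms $\simeq$ is the equivalence of~\cite{oa}.

\subsection{Closings}

\begin{definition}
A \emph{net} $n$ consists of
\begin{itemize}
\item a finite partially ordered set $|n|$ of \emph{events}, labelled by actions;
\item a finite family of \emph{offers}, each a finite non-empty set of signed names $u$ or $\bar u$;
\item a finite set of \emph{constraints} $x=y$ or $x\neq y$;
\item a finite set of constants, said to be \emph{restricted}.
\end{itemize}
Every variable of $n$ is bound by exactly one event, and this event is strictly below every other event that mentions the variable. Nets of \piI\ and of $\pi$ have no constraints, and in a \piI-net each offer mentions only one name.
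\end{definition}

Nets are taken up to renaming of events, variables and restricted names. We write $n\otimes n'$ for the disjoint union, in which only free names are shared, and $\one$ for the empty net.

\begin{definition}
Let $m$ be a bijection between the inputs and the outputs of a net. Events that correspond under $m$ are called \emph{partners}. Let $\equiv_m$ be the least equivalence on names that relates the objects of partners. Then $m$ is a \emph{closing} if the following hold.
\begin{itemize}
\item[(C1)] There is a \emph{timing}, that is, a strictly increasing real function on events that takes equal values on partners.
\item[(C2)] Partners have equivalent subjects.
\item[(C3)] There is no \emph{conflict}, that is, no two distinct members of the family of offers contain $u$ and $\bar v$ respectively with $u\equiv_m v$.
\item[(C4)] The constraints hold when equality is read as $\equiv_m$.
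\end{itemize}
\end{definition}

The relation $\equiv_m$ has a simple description. In \piI, its non-trivial classes are the pairs of variables bound by partners. In the other calculi, call \emph{source} of a variable the object of the partner of its binder. The source is a constant, or a variable whose binder is strictly earlier in every timing. Under (C1), following sources therefore leads from any name to a constant, its \emph{value}. Two names are equivalent exactly when they have the same value.

\begin{definition}
A \emph{selection} of a term is a finite set $X$ of occurrences of actions and matches. It must contain all the prefixes and matches that enclose any of its members, and at most one action from each sum. A subterm is \emph{exposed} if all the prefixes and matches that enclose it are in $X$. The weight $\lambda_X$ is the product of the exposed scalars. The net $n_X$ has
\begin{itemize}
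\item as events, the actions in $X$, ordered by prefixing;
\item for each exposed sum with no action in $X$, the offer made of its signed subjects (in \piI, this set is split into one offer per name);
\item for each exposed match $[x=y]$, the constraint $x=y$ if the match is in $X$, and $x\neq y$ otherwise;
\item as restricted names, those of the exposed restrictions.
\end{itemize}
\end{definition}

By K\"onig's lemma there are finitely many exposed subterms, so $\lambda_X$ and $n_X$ are well defined. A selection of $P\mid R$ is a pair of selections $X,Y$ of $P$ and $R$. Its net is $n_X\otimes n_Y$ and its weight is $\lambda_X\lambda_Y$.

\begin{lemma}\label{lem:runs}
The runs of $P$ are in bijection with the pairs $(X,m)$ where $X$ is a selection of $P$ and $m$ is a closing of $n_X$. The run associated with $(X,m)$ has weight $\lambda_X$.
\end{lemma}
\begin{proof}
Consider a sequence of internal transitions. Let $m$ be the set of its labels, and let $X$ consist of the actions consumed and the successful matches reached. By induction on the length, the reduct is, up to restrictions and failed matches, the parallel composition of the exposed scalars and the untouched exposed sums, with names identified according to $\equiv_m$.

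A transition only identifies an object with a variable that was not yet in use. Hence the equalities of names checked along the sequence can all be read from the final relation $\equiv_m$, which gives (C2) and (C4). Positions in the sequence form a timing, and (C3) says that the sequence is maximal. Splitting offers in \piI\ does not affect (C3): two variables in scope at the same sum have comparable binders, so they are not equivalent.

Conversely, given a closing of $n_X$, its pairs can be fired in any linear order that refines a timing, and $X$ is the selection reached. Finally, two sequences with the same labels are linear extensions of the order that prefixing generates on these labels. They are thus connected by exchanges of adjacent incomparable labels, and such labels are independent.
\end{proof}

\subsection{Definability}

\begin{lemma}\label{lem:define}
For each net $n$ there is a finite term $R_n$ of the same calculus with the following property. All selections of $R_n$ have weight $0$ or $1$. For every net $n'$, the closings of $n\otimes n'$ are in bijection with the pairs $(Y,m)$ where $Y$ is a selection of $R_n$ of weight $1$ and $m$ is a closing of $n_Y\otimes n'$. The bijection preserves the partners of the events of $n'$.
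\end{lemma}
\begin{proof}
We start with $\pi$ and \pim. Add a greatest element $*$ to $|n|$. Take fresh constants $k$ and $d_{ef}$, for all $e<f$ in $|n|\cup\{*\}$. Let $W_f$ be a sequence of input prefixes, one on each $d_{ef}$ with $e<f$. The input on $d_{ef}$ binds a copy of the variable of $e$, if $e$ has one, and this copy is used in the continuation. For an event $f$ with action $\alpha_f$ and object $o_f$, put
\[
G_f=W_f.\,\alpha_f.\prod_{g>f}\bar d_{fg}\langle o_f\rangle.1 ,
\]
where $\prod$ is parallel composition. For an offer $O$, let $N_O$ be the sum of the terms $u.0$ and $\bar u.0$ for its members. If $x_1=y_1,\dots,x_j=y_j$ are the equations of $n$, put
\begin{align*}
G_*&=W_*.\Bigl([x_1=y_1]\cdots[x_j=y_j]\,\bar k.1\ \Big|\ \prod_{(x\neq y)\in n}[x=y]0\ \Big|\ \prod_O N_O\Bigr),\\
R_n&=(\nu\,\vec c\,\vec d\,k)\Bigl(\prod_{f\in|n|}G_f\ \Big|\ G_*\ \Big|\ \bar k.0\ \Big|\ k.1\Bigr),
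\end{align*}
where $\vec c$ lists the restricted names of $n$.

The names $k$ and $d_{ef}$ are never passed to a variable that is used, so only the actions written on them can synchronise on them. Consider a pair $(Y,m)$ as in the statement. The action $k.1$ is selected, since otherwise it would conflict with $\bar k.0$. Its partner is $\bar k.1$, because the weight is not $0$. Hence $W_*$ is selected, then every $\alpha_f$ and every $W_f$, and then every signal $\bar d_{ef}$. The weight also forbids selecting an action of some $N_O$ or a match $[x=y]0$. So $Y$ is unique, and its auxiliary events can be paired in only one way.

Copies of a variable have the same value as the original. The offers and constraints of $n_Y$ are those of $n$, together with the offer $\{\bar k\}$, which conflicts with nothing. A timing of $n_Y\otimes n'$ restricts to one of $n\otimes n'$, because the exchange on $d_{ef}$ lies between $e$ and $f$. Conversely, a timing of $n\otimes n'$ extends: place the exchanges of $W_f$, in order, before $f$ and after all $e<f$, and place those of $W_*$ and the one on $k$ last. This gives the bijection.

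In \piI\ the signals carry no information, so the components must be placed in the right scope. If the subject of $f$ is bound by an event $e$, put $G_f$ in the continuation of $\alpha_e$, in parallel with the signals there. Likewise, move each $N_O$ to the continuation of the binder of its name, or to the top level if that name is a constant. This only adds the requirement that $W_f$ comes after $e$, which the extended timing above satisfies. The rest of the argument is unchanged.
\end{proof}

\begin{definition}
For a testable term $P$ and a net $n$, let $\Omega(P,n)$ be the set of pairs $(X,m)$ where $X$ is a selection of $P$ and $m$ is a closing of $n_X\otimes n$. Such a pair has weight $\lambda_X$. It is \emph{external} if no two events of $n$ are partners. We write $Z(P,n)$ for the total weight of $\Omega(P,n)$, and $V(P,n)$ for the total weight of its external elements. When $P$ is a $\pi$-term, we also allow $n$ to be a \pim-net.
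\end{definition}

These sums are defined. Indeed, $\Omega(P,n)$ injects into the runs of $P\mid R_n$, and adding constraints to a net only removes closings. Lemmas~\ref{lem:runs} and~\ref{lem:define} give
\begin{equation}\label{eq:outcome}
\outcome{P\mid R}=\sum_Y\lambda_Y\,Z(P,n_Y)
\qquad\text{and}\qquad
\outcome{P\mid R_n}=Z(P,n),
\end{equation}
where $Y$ ranges over the selections of $R$. The first identity holds whenever its left side is defined.

The quantities $Z$ and $V$ depend only on the formal sum $\sum_X\lambda_Xn_X$. They make equal sense for any non-empty finite combination $\sum_i\lambda_in_i$ of nets. Such a combination has the same $Z$ and $V$ as the finite term
\begin{equation}\label{eq:combination}
(\nu c)\Bigl(\bar c.1\ \Big|\ \prod_i c.(\lambda_i\mid R_{n_i})\Bigr).
\end{equation}
This follows from Lemma~\ref{lem:define}, because a closing pairs $\bar c$ with exactly one of the inputs on $c$, and this pair can be timed first.

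\section{Weak total orders}\label{sec:weak}

A finite partial order is \emph{weakly total} if it is a sequence of antichains, called \emph{steps}, with each element below all elements of later steps. Equivalently, there are no $x<y$ and $z$ with $z$ incomparable to both $x$ and $y$~\cite[\S2.3]{oa}. A net is \emph{weak} if its order is weakly total.

\subsection{Convexity}

For an order $o$ on a finite set $E$, let $C_o\subseteq\Real^E$ be the open convex cone of strictly increasing functions. A \emph{weighted family} on $E$ is a family of pairs $(\lambda_\omega,K_\omega)$, with $\lambda_\omega\in\Scal$ and $K_\omega\subseteq\Real^E$ convex. It must be finite unless $\Scal$ is complete. Its \emph{measure} at $o$ is the sum of the $\lambda_\omega$ such that $K_\omega$ meets $C_o$.

\begin{lemma}\label{lem:convex}
If two weighted families have the same measure at every weak total order containing $o$, then they have the same measure at $o$.
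\end{lemma}
\begin{proof}
We use induction on the number of incomparable pairs of $o$. If $o$ is not weakly total, take $x<y$ and $z$ incomparable to both. Let $o_1$, $o_2$ and $o_3$ be the orders obtained by adding $x<z$, by adding $z<y$, and by adding both. Then
\[
C_o=C_{o_1}\cup C_{o_2},\qquad C_{o_3}=C_{o_1}\cap C_{o_2}.
\]
If $K$ is convex, then $K\cap C_o$ is connected and covered by the open sets $C_{o_1}$ and $C_{o_2}$. So $K$ meets $C_{o_3}$ exactly when it meets both $C_{o_1}$ and $C_{o_2}$.

In the first family, let $p$, $q$ and $r$ be the total weights of the sets that meet only $C_{o_1}$, only $C_{o_2}$, and both. Define $p',q',r'$ in the same way for the second family. The induction hypothesis at $o_1,o_2,o_3$ gives $p+r=p'+r'$, $q+r=q'+r'$ and $r=r'$. Therefore
\[
p+q+r=p'+q+r'=p'+q+r=p'+q'+r'.\qedhere
\]
\end{proof}

Let $n$ be a net. For an order $o$ containing that of $n$, write $n[o]$ for the net $n$ with its order replaced by $o$. For $\omega\in\Omega(P,n)$, let $K_\omega$ be the set of restrictions to $|n|$ of the timings of $\omega$. This set is convex, and $\Omega(P,n[o])$ consists of the $\omega$ for which $K_\omega$ meets $C_o$. So $Z(P,n[o])$ is the measure at $o$ of a weighted family. Keeping only the external $\omega$, the same holds for $V(P,n[o])$.

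\subsection{A model for every semiring}

\begin{definition}
The \emph{step translation} of a testable term $P$ is the family $(Z(P,w))_w$, where $w$ ranges over the weak nets of the calculus of $P$.
\end{definition}

\begin{theorem}\label{thm:all}
Let $\Scal$ be any commutative semiring. Two testable terms of \piI, of $\pi$ or of \pim\ are observationally equivalent if and only if their step translations are equal.
\end{theorem}
\begin{proof}
If $P\simeq Q$, the second identity of~\eqref{eq:outcome} gives $Z(P,n)=Z(Q,n)$ for every net $n$ of the calculus. Conversely, if this equality holds for weak nets, then it holds for all nets by Lemma~\ref{lem:convex}. The first identity of~\eqref{eq:outcome} then gives $P\simeq Q$.
\end{proof}

\subsection{Contractions}

We now express $Z$ in terms of $V$.

\begin{definition}
A \emph{contraction} of a weak net $w$ is a set $c$ of disjoint pairs, each made of an input and an output of the same step. Let $\equiv_c$ be the equivalence generated by identifying the objects in each pair. In \piI\ we further require that
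\begin{itemize}
\item paired events have $\equiv_c$-equivalent subjects;
\item an event whose subject is bound by a paired event is itself paired;
\item the offers on variables of paired events have no conflict for $\equiv_c$.
\end{itemize}
The net $w/c$ is obtained by deleting the paired events. In \piI, we also delete the offers on their variables. In the other calculi, we add an equation between the two subjects of each pair, and repeatedly replace each variable of a deleted input by the object of its partner.
\end{definition}

A variable is replaced by a constant or by a variable bound in an earlier step, so $w/c$ is a weak net. The empty set is always a contraction, with $w/\emptyset=w$. It is the only one if $w$ is totally ordered.

\begin{lemma}\label{lem:contract}
For every testable term $P$ and weak net $w$,
\[
Z(P,w)=\sum_c V(P,w/c),
\]
where $c$ ranges over the contractions of $w$.
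\end{lemma}
\begin{proof}
Let $m$ be a closing of $n_X\otimes w$, and let $c$ be the set of its pairs that lie inside $w$. Partners are incomparable, so each of these pairs lies in one step. In \piI, two distinct names of $w$ are $\equiv_m$-equivalent only if they are bound by a pair of $c$, and such a pair of names forms a whole class. The three additional requirements therefore follow from (C2) and (C3). In all cases $c$ is a contraction, and $m\setminus c$ is an external closing of $n_X\otimes(w/c)$.

Conversely, take a contraction $c$ and an external closing $m'$ of $n_X\otimes(w/c)$. The net $w/c$ is defined so that $m'\cup c$ satisfies (C2), (C3) and (C4). For (C1), we extend a timing of $m'$ by giving one common time to the deleted events of each step. If some event of the step remains, we use its time. The steps that are deleted entirely are placed, in order, in the gaps before, between or after the remaining steps. The two constructions are mutually inverse.
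\end{proof}

\section{Trace semantics}\label{sec:traces}

\begin{definition}
Two testable terms are \emph{trace equivalent}, written $P\approx Q$, if $V(P,n)=V(Q,n)$ for all nets $n$. Here $n$ ranges over \piI-nets for terms of \piI, and over \pim-nets for terms of $\pi$ and \pim.
\end{definition}

In $V(P,n)$, every event of $n$ must be answered by $P$. The order of $n$ restricts the schedule, the offers of $n$ must be refused, and the constraints specify which of the exchanged names are equal, as the labels of an early trace do. We show next that, for finite \piI-terms, $\approx$ is equality in Beffara's model. For infinite terms and for free name passing, where that model was not defined, we take $\approx$ as its extension.

By Lemma~\ref{lem:contract} and Theorem~\ref{thm:all}, trace equivalence is always sound:
\begin{equation}\label{eq:sound}
P\approx Q\quad\Longrightarrow\quad P\simeq Q.
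\end{equation}
It is \emph{fully abstract} when the converse holds.

\subsection{Comparison with the order algebra}

Fix a finite set of free names containing those of the terms considered. Any other constant in a test can be regarded as restricted. A \emph{trace} is a \piI-net with no restricted name and at most one offer on each name. Note that two offers on the same name either conflict or are the same singleton, in which case one of them can be dropped.

We recall the construction of~\cite[\S2.2 and \S4.3]{oa}. A \emph{play} is a finite preordered set of points, taken in a fixed set on which a group acts. For plays $r$ and $s$, the outcome $\langle r,s\rangle$ of their permuted synchronisation is the number of bijections between their supports that are induced by the group and make the union of the two relations acyclic. Two linear combinations of plays are equal in the order algebra when they give the same outcome against every play.

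A trace is represented by a play made of its events and of two extra points $\bot_\sigma,\top_\sigma$ for each signed name $\sigma$ that is free or bound by an event. The extra points are isolated, except that $\bot_\sigma<\top_\sigma$ when $\sigma$ is offered. The group renumbers events and carries the extra points along. It preserves polarities, free subjects, and the relation between an event and the binder of its subject. The involution $t\mapsto\bar t$ reverses polarities and exchanges $\bot$ with $\top$.

To define the translation $\tr P$ of a finite term, one expands each sum into its linear actions and its inactions. This writes $P$ as a combination of simple terms, one for each selection $X$, with coefficient $\lambda_X$. One then sums over the exhaustive pre-traces of each simple term. Such a pre-trace performs all the events of $n_X$, some in internal synchronisations and the others visibly, and leaves no conflict. It contributes the trace formed by its visible events in their causal order, with the offers on names that are free or bound by these events.

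\begin{proposition}\label{prop:compare}
Let $P$ and $Q$ be finite \piI-terms. Then $\langle\tr P,\bar t\rangle=V(P,t)$ for every trace $t$. Moreover, $\tr P$ and $\tr Q$ are equal in the order algebra if and only if $P\approx Q$.
\end{proposition}
\begin{proof}
An external closing of $n_X\otimes t$ consists of a set of pairs inside $n_X$, which defines an exhaustive pre-trace, and a bijection from the remaining events onto those of $t$. For this bijection, (C2) says that it is induced by the group. Condition (C1) says that it creates no cycle among events, and (C3) that it creates none among extra points. These are the choices counted by $\langle\tr P,\bar t\rangle$, which proves the first claim.

Let $n$ be any \piI-net. If an event of $n$ has a restricted subject, or if two offers on the same name conflict, then $V(\cdot,n)=0$. Otherwise, dropping duplicate offers and offers on restricted names gives a trace with the same $V$. Hence $P\approx Q$ holds if and only if $\tr P$ and $\tr Q$ agree against all plays of the form $\bar t$. It remains to show that they then agree against an arbitrary play $s$.

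We may assume that $s$ is a partial order on the support of a trace, since otherwise both outcomes are $0$. Two orders have an acyclic union exactly when their cones meet. So $\langle\tr P,s\rangle$ is the measure at $s$ of a weighted family, with one cone for each trace in $\tr P$ and each bijection. By Lemma~\ref{lem:convex}, we may assume that $s$ is weakly total.

The union of such an $s$ with an order $r$ is acyclic if and only if there are no points with $x<_ry$ and $y<_sx$. Indeed, in the absence of such points, the step number never decreases along $r$ and increases strictly along $s$. Thus, against traces, we may discard all the relations of $s$ except those between events and those of the form $\top_\sigma<\bot_\sigma$. We may then add the relations that put each binder below its users, since every trace contains them. The resulting play is either cyclic or of the form $\bar t$.
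\end{proof}

\subsection{Sufficient conditions}

\begin{proposition}\label{prop:sufficient}
Assume $\Scal$ is union-cancellative. Let $P$ and $Q$ be testable terms with $Z(P,n)=Z(Q,n)$ for all \piI-nets $n$ (in \piI), or for all \pim-nets $n$ (in $\pi$ or \pim). Then $P\approx Q$.
\end{proposition}
\begin{proof}
We prove $V(P,n)=V(Q,n)$ by induction on the number of events of $n$, then on its number of incomparable pairs. If $n$ is not weak, we conclude by Lemma~\ref{lem:convex}. If $n$ is totally ordered, then $V$ and $Z$ coincide on $n$.

Otherwise $n$ is weak and has two incomparable events $f$ and $g$. Non-empty contractions remove events, so Lemma~\ref{lem:contract} and the induction hypothesis give
\[
V(P,n)+e=V(Q,n)+e,\qquad\text{where }e=\sum_{c\neq\emptyset}V(P,n/c).
\]
In an external closing, $f$ and $g$ belong to different pairs. Timings are defined by strict inequalities between the times of pairs, so some timing separates $f$ from $g$. Let $p$, $q$ and $r$ be the total weights of the external elements of $\Omega(P,n)$ that allow only $f$ before $g$, only $g$ before $f$, and both orders. Define $p',q',r'$ likewise for $Q$. Then $V(P,n)=p+q+r$ and $V(Q,n)=p'+q'+r'$.

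The induction hypothesis for $n$ with $f<g$ added gives $p+r=p'+r'$. With $g<f$ added, it gives $q+r=q'+r'$. Condition~\eqref{eq:U} now yields $V(P,n)=V(Q,n)$.
\end{proof}

In the calculus $\pi$, constraints are not directly available to tests. They can be recovered by cancellation, because a choice between two inactions and their parallel composition differ only when their subjects coincide.

\begin{lemma}\label{lem:match}
Assume $\Scal$ is cancellative. If $P\simeq Q$ in $\pi$, then $Z(P,n)=Z(Q,n)$ for every \pim-net $n$.
\end{lemma}
\begin{proof}
We use induction on the number of constraints, the base case being~\eqref{eq:outcome}. Let $n^=$ and $n^{\neq}$ be obtained from a net $n$ by adding the constraints $x=y$ and $x\neq y$ respectively. Since $Z(P,n)=Z(P,n^=)+Z(P,n^{\neq})$, and likewise for $Q$, it is enough to treat $n^=$.

We define four nets with the same constraints as $n$. Each has a new restricted name $c$, and two new events $f=\send xc$ and $g=y(z)$ above all the events of $n$. In $n^{\parallel}_1$ and $n^{\parallel}_2$ these events are incomparable, and in $n^{<}_1$ and $n^{<}_2$ we have $f<g$. The nets with index $1$ have one new offer $\{c,\bar z\}$. Those with index $2$ have two new offers $\{c\}$ and $\{\bar z\}$.

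Splitting the offer removes exactly the closings in which $z$ has value $c$. Writing $\Delta^{\parallel}$ and $\Delta^{<}$ for the total weights of these closings, we have
\[
Z(P,n^{\parallel}_1)=Z(P,n^{\parallel}_2)+\Delta^{\parallel},\qquad
Z(P,n^{<}_1)=Z(P,n^{<}_2)+\Delta^{<}.
\]
Consider a closing counted by $\Delta^{\parallel}$. The only output with object $c$ is $f$, so the chain of sources that starts from $z$ passes through the variable of the partner of $f$. There are two cases.
\begin{itemize}
\item If this partner is not $g$, then every timing puts $f$ strictly before $g$. These closings are exactly those counted by $\Delta^{<}$.
\item If it is $g$, then $x$ and $y$ are equivalent, and $z$ is the only variable with value $c$. Removing $f$ and $g$ is a bijection from these closings onto $\Omega(P,n^=)$, since the pair can always be timed last.
\end{itemize}
Hence $\Delta^{\parallel}=\Delta^{<}+Z(P,n^=)$, and therefore
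\[
Z(P,n^{\parallel}_1)+Z(P,n^{<}_2)=Z(P,n^{\parallel}_2)+Z(P,n^{<}_1)+Z(P,n^=).
\]
The same identity holds for $Q$. By induction, $P$ and $Q$ agree on the four auxiliary nets, so cancellation gives $Z(P,n^=)=Z(Q,n^=)$.
\end{proof}

\subsection{Necessary conditions}

The counterexamples below are finite combinations of nets, and~\eqref{eq:combination} turns them into finite terms. We use the following remark twice. If $s+e=s'+e$, then for natural numbers $k$ and $l$,
\begin{equation}\label{eq:absorb}
ks+le=ks'+le\qquad\text{whenever $k=0$ or $l>0$},
\end{equation}
as one sees by replacing the copies of $s$ one at a time.

\begin{proposition}\label{prop:necessary}
If $\Scal$ is not union-cancellative, then each of \piI\ and \pim\ has finite terms $P\simeq Q$ with $P\not\approx Q$.
\end{proposition}
\begin{proof}
Take $p,q,r,p',q',r',e$ that violate~\eqref{eq:U}. Let $C$ be the following net with two incomparable events.
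\begin{itemize}
\item In \piI, the events are $a(x)$ and $\bar a(y)$, and the offers are $\{x,\bar x\}$ and $\{y,\bar y\}$. We set $\varepsilon=0$.
\item In \pim, the events are $a(x)$ and $\send aa$, and there is one constraint $x=a$. We set $\varepsilon=1$.
\end{itemize}
Let $A$ be $C$ with the input below the output, and let $B$ be $C$ with the opposite order. Define
\begin{align*}
P&=pA+qB+rC+(e+\varepsilon r')\one,\\
Q&=p'A+q'B+r'C+(e+\varepsilon r)\one.
\end{align*}
Let $t$ be the net made of two incomparable events, an input and an output on $a$, with no offer or constraint. In \pim, the output sends $a$. Then $V(P,t)=p+q+r$ and $V(Q,t)=p'+q'+r'$, so $P\not\approx Q$.

Now let $n$ be any net, and let $l$ be its number of closings. The number of closings of $C\otimes n$ in which the two events of $C$ are partners is $\varepsilon l$. Every other closing has a timing that separates these two events, so it is a closing of $A\otimes n$ or of $B\otimes n$. Let $i$, $j$ and $k$ count those that close only $A\otimes n$, only $B\otimes n$, and both. Then
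\begin{align*}
Z(P,n)&=i(p+r)+j(q+r)+k(p+q+r)+l(e+\varepsilon r+\varepsilon r'),\\
Z(Q,n)&=i(p'+r')+j(q'+r')+k(p'+q'+r')+l(e+\varepsilon r+\varepsilon r').
\end{align*}
By~\eqref{eq:absorb} and Theorem~\ref{thm:all}, we get $P\simeq Q$ once we know that $k>0$ implies $l>0$.

So take a closing counted by $k$. Let $f$ and $g$ be the partners in $n$ of the input and the output of $C$. The timings form a convex set and realise both orders, so one of them gives $f$ and $g$ the same time. Remove $C$ and make $f$ and $g$ partners. The same timing witnesses (C1), and the subjects of $f$ and $g$ were both equivalent to $a$.

In \piI, the only change to the equivalence on the names of $n$ is that the variables of $f$ and $g$ become equivalent. No offer of $n$ mentions them, since it would have been in conflict with an offer of $C$. In \pim, the variable of $g$ had value $a$. So had the object of $f$, by the constraint of $C$, and therefore no value changes. In both cases we have a closing of $n$.
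\end{proof}

\begin{example}\label{ex:infinity}
Over $\Nat\cup\{\infty\}$, take $(p,q,r)=(0,0,1)$, $(p',q',r')=(1,1,0)$ and $e=\infty$. The finite \piI-terms for $C+\infty\one$ and $A+B+\infty\one$ are observationally equivalent. Their translations give the outcomes $1$ and $2$ against $\bar t$, so they differ in the order algebra. This refutes the ``only if'' part of the final theorem of~\cite{oa}.
\end{example}

\begin{proposition}\label{prop:necessary-pi}
If $\Scal$ is not cancellative, then $\pi$ has finite terms $P\simeq Q$ with $P\not\approx Q$.
\end{proposition}
\begin{proof}
Take $p\neq p'$ and $e$ with $p+e=p'+e$. Let $D$ be the net with a restricted name $c$, one event $\send ac$ and the offer $\{c,\bar c\}$. Let $D'$ be the net reduced to the event $\send aa$. Put
\[
P=pD+eD',\qquad Q=p'D+eD'.
\]
On the net with one event $a(x)$ and the constraint $x\neq a$, the values of $V$ are $p$ and $p'$. So $P\not\approx Q$.

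Let $n$ be a net without constraints, and consider a closing of $D\otimes n$. If we use the same pairs in $D'\otimes n$, the names that had value $c$ get value $a$, and the other values do not change. This preserves (C1) and (C2). It also preserves (C3), because no name offered by $n$ had value $c$: it would have been in conflict with $\{c,\bar c\}$. Hence $Z(P,n)=kp+le$ and $Z(Q,n)=kp'+le$ for some natural numbers $k\leq l$. We conclude by~\eqref{eq:absorb} and Theorem~\ref{thm:all}.
\end{proof}

We can now state the exact range of full abstraction.

\begin{theorem}\label{thm:exact}
Let $\Scal$ be a commutative semiring. For each of the calculi \piI\ and \pim, the following are equivalent:
\begin{enumerate}
\item $\simeq$ and $\approx$ coincide on finite terms;
\item $\simeq$ and $\approx$ coincide on all testable terms;
\item $\Scal$ is union-cancellative.
\end{enumerate}
For the calculus $\pi$, the first two statements are each equivalent to $\Scal$ being cancellative.

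In particular, Beffara's translation of finite \piI-terms into the order algebra is fully abstract if and only if $\Scal$ is union-cancellative.
\end{theorem}
\begin{proof}
Clearly 2 implies 1. Statement 1 implies the condition on $\Scal$ by Propositions~\ref{prop:necessary} and~\ref{prop:necessary-pi}. Now assume the condition. By~\eqref{eq:sound}, we only have to show that $P\simeq Q$ implies $P\approx Q$. In \piI\ and \pim, this follows from~\eqref{eq:outcome} and Proposition~\ref{prop:sufficient}. In $\pi$, it follows from Lemma~\ref{lem:match} and the same proposition, since a cancellative semiring satisfies~\eqref{eq:U}. The last sentence follows from Proposition~\ref{prop:compare}.
\end{proof}

\subsection{Consequences}

The theorem decides the usual cases at once.
\begin{itemize}
\item Rings of any characteristic, $\Nat$ and $\Real_{\geq0}$ are cancellative. Over them, trace equivalence is fully abstract in all three calculi, with no added operator.
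\item Idempotent semirings satisfy~\eqref{eq:U}, because there $p+q+r=(p+r)+(q+r)$. They are never cancellative. So trace equivalence is fully abstract for \piI\ and \pim, and not for $\pi$.
\item Suppose $1+e=e$ for some $e$. This happens in every complete semiring, with $e$ an infinite sum of ones. Applied as in Example~\ref{ex:infinity}, condition~\eqref{eq:U} forces $1+1=1$, and the order algebra is then an interleaving model~\cite[\S4.4]{oa}.
\end{itemize}
Thus, over a complete semiring, the order algebra cannot be both fully abstract and non-interleaving. The step translation is both as soon as $1+1\neq1$. Indeed, against two concurrent events $\bar a$ and $\bar b$, the net with concurrent events $a$ and $b$ gives $1$, and the sum of its two linearisations gives $1+1$.

Condition~\eqref{eq:U} is not merely a combination of cancellation and idempotence.

\begin{example}
Add to $\Nat$ an element $\tau$ that behaves as $1$ in all sums and products, except that $\tau+0=\tau\cdot1=\tau$. This defines a commutative semiring with a morphism $d$ onto $\Nat$ that identifies only $\tau$ and $1$. The hypotheses of~\eqref{eq:U} imply $d(p)=d(p')$, $d(q)=d(q')$ and $d(r)=d(r')$. The conclusion is then clear unless $d(p+q+r)=1$. In that case exactly one of $p,q,r$ is non-zero, and the conclusion is one of the first two hypotheses. So~\eqref{eq:U} holds. However, $\tau+\tau=\tau+1=1+1$, so every morphism to a cancellative or idempotent semiring identifies $\tau$ and $1$.
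\end{example}

Finally, the step translation of a finite \piI-term can be computed in the original order algebra. This gives a form of Beffara's theorem that holds without any hypothesis on the scalars.

\begin{corollary}\label{cor:quotient}
Over any commutative semiring, two finite \piI-terms $P$ and $Q$ are observationally equivalent if and only if, for every weakly totally ordered trace $t$,
\[
\sum_c\bigl\langle\tr P,\overline{t/c}\bigr\rangle=\sum_c\bigl\langle\tr Q,\overline{t/c}\bigr\rangle,
\]
where $c$ ranges over the contractions of $t$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:contract} and Proposition~\ref{prop:compare}, the two sides are $Z(P,t)$ and $Z(Q,t)$. By Theorem~\ref{thm:all}, it suffices to show that, for each weak net $w$, the function $Z(\cdot,w)$ is an integer multiple of some $Z(\cdot,t)$.

Call a name of $w$ \emph{private} if it is restricted, or bound by an event whose subject is private. By induction on time, in any closing the events with private subjects are paired among themselves, and private names are equivalent only to private names. As in Lemma~\ref{lem:contract}, these pairs lie within steps and can be chosen independently of the rest of the closing. Hence $Z(\cdot,w)=k\,Z(\cdot,w')$ for some $k\in\Nat$, where $w'$ is $w$ without these events and without the offers on private names. If two offers of $w'$ on the same name conflict, then $Z(\cdot,w')=0$. Otherwise, dropping duplicate offers turns $w'$ into a weakly totally ordered trace.
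\end{proof}

\end{document}
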